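\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A Criterion for KPP Transition Fronts]
{A Necessary and Sufficient Condition for Existence of Inhomogeneous Fisher-KPP Transition Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fisher-KPP equations $u_t=u_{xx}+f(x,u)$ on the line have a transition front. The answer depends only on the linearization at zero: a front exists if and only if an explicit spectral quantity is positive. No periodicity, ergodicity, or asymptotic structure of the medium is assumed. It follows that the infimum of $f_u(\cdot,0)$ in Zlato\v s's sufficient condition can be replaced by its least mean, and that there are no fronts in the borderline case for localized inhomogeneities. We also find, up to its endpoint, the optimal range of exponents in Zlato\v s's two-sided estimate.
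\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

In this paper we characterize the media in which the equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u),\qquad x\in\R,
\end{equation}
with a reaction of {\it KPP type}, has a transition front. Throughout, $f$ and $a(x)\equiv f_u(x,0)$ are Lipschitz, $a_-\equiv\inf a>0$, $a_+\equiv\sup a<\infty$, and
\begin{equation}\label{kpp}
f(x,0)=f(x,1)=0,\qquad a(x)g(u)\le f(x,u)\le a(x)u\quad\text{on }\R\times[0,1].
\end{equation}
Here $g\in C^1([0,1])$ is positive on $(0,1)$, with $g(0)=g(1)=0$ and $g'(0)=1$. We measure its deviation from linearity by $\omega_0(u)\equiv\sup_{0<s\le u}(1-g(s)/s)$, and use either the condition
\begin{equation}\label{dini}
\int_0^1\frac{\omega_0(u)}u\,du<\infty
\end{equation}
or the stronger one
\begin{equation}\label{logr}
\omega_0(u)\le C|\ln u|^{-r}\qquad\text{for some $r>2$ and all }u\in(0,1).
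\end{equation}
Both hold when $g'$ is H\"older continuous at $0$.

A (right-moving) {\it transition front} \cite{BH} is a solution $u:\R^2\to[0,1]$ such that $u(t,-\infty)=1$ and $u(t,\infty)=0$ for every $t$, and
\begin{equation}\label{width}
L_\eps\equiv\sup_{t\in\R}\operatorname{diam}\{x\,|\,\eps\le u(t,x)\le1-\eps\}<\infty\qquad\text{for every }\eps\in(0,\tfrac12).
\end{equation}

Let $\calL\equiv\partial_{xx}+a$ and $\la_0\equiv\sup\sigma(\calL)$. Nolen, Roquejoffre, Ryzhik, and Zlato\v s \cite{NRRZ} showed that if $a-a_-$ is compactly supported, then fronts exist for $\la_0<2a_-$ and do not exist for $\la_0>2a_-$. Zlato\v s \cite{Z} proved that $\la_0<2a_-$ is sufficient in any medium (see \cite{TZZ} for non-KPP reactions). His fronts are built from $v_\la(t,x)\equiv e^{\la t}\phi_\la(x)$, where for $\la>\la_0$ the function $\phi_\la>0$ solves $\calL\phi_\la=\la\phi_\la$ with $\phi_\la(0)=1$ and $\phi_\la(\infty)=0$.

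Later existence and non-existence results concern special classes of media. For almost periodic $a$, Nadin and Rossi \cite[Proposition 1.3, Theorem 1.5]{NR} showed that the limit $\rho(\la)\equiv-\lim_{x\to\pm\infty}x^{-1}\ln\phi_\la(x)$ exists, and that there are fronts for $f=a(x)u(1-u)$ when
\begin{equation}\label{NRcond}
\sup_{\la>\la_0}\frac{\rho(\la)}\la>\lim_{\la\downarrow\la_0}\frac{\rho(\la)}{\la}.
\end{equation}
Liang, Xu, Zhou, and Zhou \cite{LXZZ} recently bounded the mean speed of fronts in such media from above. Hamel and Zhang \cite{HZ} constructed fronts in a two-patch model. In the negative direction, solutions with unbounded width were found in certain media with $a_+>2a_-$ by \v Cern\'y, Drewitz, and Schmitz \cite{CDS} (random media) and by Hamel and Nadin \cite{HN} (slowly varying media). Drewitz, Hanigk, and Hartung \cite{DHH} have now given an example with $a_+=2a_-$. There are no transition fronts in these examples. Finally, Nadin's critical traveling waves \cite{Nad} exist in all media, but they need not satisfy \eqref{width}.

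To state our criterion, let $E(x,y)$ be the largest Dirichlet eigenvalue of $\calL$ on $(x,y)$, and let $D_\la(\cdot,y)$ be the solution of
\[
\calL\phi=\la\phi,\qquad\phi(y)=0,\qquad\phi'(y)=-1.
\]
For $\la>\max\{E(x,y),0\}$ we have $D_\la(x,y)>0$, and we let
\[
T_\la(x,y)\equiv\la^{-1}\ln D_\la(x,y).
\]
This is essentially the time that a level set of $e^{\la t}D_\la(\cdot,y)$ needs to cross $(x,y)$. If $y-x>\pi a_-^{-1/2}$, then $E(x,y)>0$ and $\la\mapsto T_\la(x,y)$ has a unique maximizer $\Lambda(x,y)>E(x,y)$ (see Lemma \ref{L.conc}). We call it the {\it critical exponent} of $(x,y)$, and define
\begin{equation}\label{kappa}
\kappa\equiv\lim_{R\to\infty}\ \liminf_{\ell\to\infty}\ \inf_{y\in\R}\big[\Lambda(y-\ell,y)-E(y-R,y)\big].
\end{equation}
Since $E$ increases with the interval, the limit exists and $\kappa\ge0$. Thus $\kappa>0$ means that {\it the critical exponent of each long interval exceeds the principal eigenvalue of its right end by a fixed margin}. For constant $a$, the two terms in \eqref{kappa} converge to $2a$ and $a$.

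\begin{theorem}\label{T1}
(i) If $\kappa>0$ and \eqref{dini} holds, then \eqref{eq} has a transition front with $u_t>0$.

(ii) If $\kappa=0$ and \eqref{logr} holds, then \eqref{eq} has no transition front.
\end{theorem}

{\it Remarks.} 1. Under \eqref{logr}, fronts therefore exist if and only if $\kappa>0$, with no borderline case left over. In particular, their existence depends on $f$ only through $f_u(\cdot,0)$.
\smallskip

2. The fronts in (i) are not built from a single $v_\la$. Indeed, if $a(-\infty)>2a(\infty)$, then every $\la>\la_0$ is larger than the critical exponents of long intervals near $+\infty$. The proof uses an exponent which varies with the position.
\smallskip

Our next result makes the criterion explicit in several cases. Let
\[
\underline a\equiv\liminf_{\ell\to\infty}\inf_{y\in\R}\frac1\ell\int_{y-\ell}^ya(x)\,dx\quad(\ge a_-)
\]
be the {\it least mean} of $a$.

\begin{theorem}\label{T2}
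(i) We have $\kappa\ge2\underline a-\la_0$. So if \eqref{dini} holds and $\la_0<2\underline a$, then \eqref{eq} has a transition front.

(ii) If the limits $a(\pm\infty)$ exist, then $\kappa>0$ if and only if $\la_0<2a(-\infty)$.

(iii) If $a$ is almost periodic, then $\kappa>0$ if and only if \eqref{NRcond} holds.
\end{theorem}

{\it Remarks.} 1. If $a=A+b'$ with $A$ constant and $\|b\|_\infty^2<A$, then $\underline a=A\le\la_0\le A+\|b\|_\infty^2$. So (i) applies however small $a_->0$ is, while $\la_0<2a_-$ fails once $a_-\le A/2$.
\smallskip

2. Assume \eqref{logr}. Then (ii) shows that there is no front in the case $\la_0=2a_-$ not covered in \cite{NRRZ}, and (iii) shows that the sufficient condition from \cite{NR} is necessary.
\smallskip

3. On a fixed interval, $E$ and $\Lambda$ depend continuously on $a$. Hence $\kappa(a)\le\kappa(a^*)$ for any locally uniform limit $a^*$ of translates of $a$. If one such limit has $a^*(\pm\infty)=a_\pm$, then (i) and (ii) show that $\kappa>0$ precisely when $a_+<2a_-$. This covers media with long stretches near $a_-$ followed by long stretches near $a_+$, regardless of how the lengths grow.
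\smallskip

Finally, we turn to the two-sided estimate from \cite{Z}. As in that paper, we now allow
\begin{equation}\label{eqB}
u_t=(B(x)u_x)_x+q(x)u_x+f(x,u),
\end{equation}
with $B,q$ bounded and Lipschitz, and $\inf B>0$. In this case $\calL\equiv\partial_xB\partial_x+q\partial_x+a$ and
\begin{equation}\label{la0}
\la_0\equiv\sup\Big\{\int_\R\big(-B\psi'^2+q\psi\psi'+a\psi^2\big)dx\ \Big|\ \psi\in H^1(\R),\ \|\psi\|_2=1\Big\}\quad(\ge a_-),
\end{equation}
while $\phi_\la,v_\la,E,D_\la,T_\la$ are defined as before. We write $\dot T_\la\equiv\partial_\la T_\la$ and let
\[
\la_*\equiv\sup\{\la>\la_0\,|\,\dot T_\la(x,y)\ge0\text{ whenever $y-x$ is large enough}\},
\]
with $\la_*\equiv\la_0$ if this set is empty.

\begin{theorem}\label{T3}
(i) Assume \eqref{dini}. Let $\mu\not\equiv0$ be a finite non-negative Borel measure with compact support in $(\la_0,\la_*)$, and let $v_\mu\equiv\int v_\la\,d\mu(\la)$. Then \eqref{eqB} has a transition front $u_\mu$ with $(u_\mu)_t>0$ and
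\begin{equation}\label{two}
h(v_\mu)\le u_\mu\le\min\{v_\mu,1\},
\end{equation}
for some non-decreasing $h$ with $h(0)=0$ and $h'(0)=h(\infty)=1$.

(ii) If $\mu=\delta_\la$ with $\la>\la_*$, then no entire solution of \eqref{eqB} satisfies \eqref{two} with such $h$.
\end{theorem}

{\it Remarks.} 1. The fronts in \cite[Theorem 1.1]{Z} are obtained with an explicit number $\la_1\le2a_-$ in place of $\la_*$, and under a bound on $q$. Part (ii) shows that $\la_*\ge\la_1$ whenever that theorem applies. For \eqref{eq} we have $\la_*\ge2\underline a$, by \eqref{mean} below.
\smallskip

2. We do not recover the explicit $h$ from \cite{Z}, or the entire solutions obtained there when the support of $\mu$ reaches $\la_0$, and we do not treat $\la=\la_*$. Condition \eqref{dini} coincides with the integral condition in \cite{Z} when $g(u)/u$ is non-increasing, and is slightly stronger in general. The hypothesis $g'\le1$ is not needed. Theorem \ref{T1} is proved only for \eqref{eq}.
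\smallskip

Several of our tools have a history. Sub-solutions formed from two exponents are classical, and were used in inhomogeneous media in \cite{Nol,NR}. Comparing the steepness of solutions via their crossings goes back to \cite{KPP} and underlies \cite{Nad}. The tilted diffusion in the proof of Theorem \ref{T1}(ii) belongs to the method of G\"artner and Freidlin \cite{GF} (see also \cite{CDS}). The form of \eqref{kappa} was suggested by the monotonicity of optimal exponents for time-inhomogeneous branching random walks \cite{FZ}. The main new steps are an induction on the size of the local principal eigenvalue in the proof of Theorem \ref{T1}(i), and a lower bound on solutions which does not deteriorate as the spectral gap closes in the proof of Theorem \ref{T1}(ii).

Theorem \ref{T1} is proved in Section \ref{S2}, and the other two theorems in Section \ref{S3}. The Appendix contains an occupation time estimate.

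\section{The Key Lemmas and the Proof of Theorem \ref{T1}}\label{S2}

In each argument below, the spectral parameters $\la,\nu,\dots$ lie in a fixed compact subset of $(0,\infty)$. Constants $c,C>0$ may depend on this set, on $g$, and on the bounds on the coefficients, but never on the position or length of an interval. The first two lemmas hold in the setting of \eqref{eqB}. The ODE for $D_\la$ yields $s_0\in(0,1)$ such that
\begin{equation}\label{ode}
|D_\la(y-s,y)|\le Ce^{Cs}\quad\text{for }s\ge0,\qquad D_\la(y-s,y)\ge s/2\quad\text{for }s\in[0,s_0].
\end{equation}

\begin{lemma}\label{L.conc}
For $\la>\max\{E(x,y),0\}$, the function $D_\la(x,y)$ is increasing in $\la$ and $\la^2\dot T_\la(x,y)$ is strictly decreasing. If $\ell\equiv y-x\ge1$ and $E(x,y)<\nu<\nu'$, then
\[
\dot T_{\nu'}\ge0\ \Rightarrow\ T_{\nu'}-T_\nu\ge c(\nu'-\nu)^2\ell,
\qquad
\dot T_{\nu}\le0\ \Rightarrow\ T_{\nu}-T_{\nu'}\ge c(\nu'-\nu)^2\ell.
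\]
\end{lemma}

\begin{proof}
By Sturm-Liouville theory, $\la\mapsto D_\la(x,y)$ is entire of order $\frac12$, and its zeros are simple and equal to the Dirichlet eigenvalues $E_1>E_2>\dots$ of $\calL$ on $(x,y)$. Hadamard's factorization gives
\begin{equation}\label{trace}
\partial_\la\ln D_\la=\sum_j\frac1{\la-E_j},\qquad\partial_\la(\la^2\dot T_\la)=-\la\sum_j\frac1{(\la-E_j)^2}.
\end{equation}
The min-max principle, with test functions supported in disjoint unit intervals, shows that $E_{\lfloor\ell\rfloor}\ge-C$. So $\partial_\la(\la^2\dot T_\la)\le-c\ell$, and we integrate twice.
\end{proof}

If $E(x,y)>0$, then $T_\la\to-\infty$ as $\la\downarrow E(x,y)$, while $T_\la\to0$ from above as $\la\to\infty$. So $\Lambda(x,y)$ is well defined, and it is the only zero of $\dot T_\la(x,y)$.

Next, extend $\omega_0$ by $1$ to $(1,\infty)$ and let $\omega(u)\equiv a_+u^{-1}\int_0^{2u}\omega_0(s)ds$. This function is bounded, continuous, and non-decreasing, $u\omega(u)$ is convex, and $a_+\omega_0(u)\le\omega(u)\le2a_+\omega_0(2u)$. In particular,
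\begin{equation}\label{om}
f(x,u)\ge(a(x)-\omega(u))u.
\end{equation}
The following lemma provides our sub-solutions. It is important that its hypotheses only involve intervals with a fixed right endpoint.

\begin{lemma}\label{L.sub}
Assume \eqref{dini}, and let $\la\ge2\delta>0$, $\ell_0\ge1$, $c_0>0$, and $-\infty\le x<y$. Assume that for all $z\in(x,y)$ we have $E(z,y)<\la$,
\[
D_\la(z,y)\ge c_0\ \text{ if }y-z\ge1,\qquad\text{and}\qquad\dot T_{\la+\delta}(z,y)\ge0\ \text{ if }y-z\ge\ell_0.
\]
Let $V(t,z)\equiv e^{\la t}D_\la(z,y)\one_{z<y}$. Then there is a continuous function $W$ on $\R\times(x,\infty)$ such that $0\le W\le\min\{V,1\}$ and
\begin{equation}\label{sub}
W_t\le\calL W-\omega(W)W\qquad\text{on }\{W>0\}.
\end{equation}
Moreover, for each $\eps>0$ there is $C_\eps$, depending on $\delta,\ell_0,c_0$ but not on $x,y,\la$, such that
\begin{equation}\label{close}
W(t,z)\ge(1-\eps)V(t,z)\qquad\text{if }y-z\ge1\text{ and }V(t,z)\le e^{-C_\eps(y-z)}.
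\end{equation}
\end{lemma}

\begin{proof}
Let $\la'\equiv\la+\delta$, $\phi\equiv D_\la(\cdot,y)$, and $\tilde\phi\equiv D_{\la'}(\cdot,y)\ge\phi$. For $y-z\ge\ell_0$ we have $T_{\la'}(z,y)\ge T_\la(z,y)+c\delta^2(y-z)$ by Lemma \ref{L.conc}, and $T_\la(z,y)\le C(y-z)$ by \eqref{ode}. Hence there is a uniform $\delta'\in(0,\delta]$ such that $\la'T_{\la'}\ge(\la'+\delta')T_\la$ for these $z$. With $\beta\equiv(\delta+\delta')/\la\le1$, this reads $\phi^{1+\beta}\le\tilde\phi$. For the remaining $z$, the function $\phi$ is bounded. So $\phi^{1+\beta}\le K\tilde\phi$ on $(x,y)$, with a uniform $K$.

On $\R\times(x,y)$ let
\[
Q\equiv Ke^{\beta\la t}\tilde\phi/\phi\ge V^\beta.
\]
Then $(\partial_t-\calL)(VQ)=\delta'VQ$. Define $H$ by $H(0)=0$ and
\[
H'(Q)\equiv1+\frac1{\delta'}\int_Q^\infty\frac{\omega(s)}{s^2}\,ds,
\]
which is integrable at $0$ by \eqref{dini}. The function $H$ is concave, $H(Q)\ge Q$, and $\delta'QH'(Q)\ge\omega(Q)$. Let $W\equiv V(1-H(Q))_+$ for $z<y$, and $W\equiv0$ for $z\ge y$. Where $W>0$, we have $Q<1$, hence $W\le V\le V^\beta\le Q<1$, and
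\[
(\partial_t-\calL)W=-V\big[\delta'QH'(Q)-BH''(Q)Q_z^2\big]\le-\omega(Q)V\le-\omega(W)W.
\]
Finally, $Q=KV^\beta\tilde\phi\,\phi^{-1-\beta}\le CV^\beta e^{C(y-z)}$ when $y-z\ge1$, which yields \eqref{close}.
\end{proof}

By \eqref{om}, $\theta W$ is a sub-solution of the non-linear equation on $\{W>0\}$ for each $\theta\in(0,1]$.

In the rest of this section $\calL=\partial_{xx}+a$. The next lemma collects standard estimates.

\begin{lemma}\label{L.lin}
Let $J=(x,x')$ be a bounded interval with $|J|\ge2$.

(i) If $0<R\le|J|$, then $E(J)\le\sup\{E(J')\,|\,J'\subseteq J,\ |J'|=R\}+\pi^2R^{-2}$.

(ii) There is $M$, independent of $J$, such that any solution $\phi>0$ of $\calL\phi=\la\phi$ on $J$ satisfies $\phi'/\phi\le M$ on $[x+1,x')$ and $\phi'/\phi\ge-M$ on $(x,x'-1]$. Also, $\phi(x)\le C\phi(x+1)$.

(iii) Let $\la\ge\max\{E(J),0\}+\delta$ with $\delta>0$. There are $\gamma,c,C>0$, depending on $\delta$, and $\Theta\in C^2(\bar J)$ with $1\le\Theta\le C$, such that $\la-\calL$ is non-negative on each of the functions $\Theta$ and $\Theta e^{\pm\gamma z}$. For $z\le z'\le y$ in $\bar J$ we have
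\begin{equation}\label{decay}
D_\la(z',y)\le Ce^{-\gamma(z'-z)}D_\la(z,y),\qquad D_\la(z,y)\ge ce^{\gamma(y-z)}\ \text{ if }y-z\ge1.
\end{equation}
\end{lemma}

\begin{proof}
(i) This is IMS localization. Let $\chi_s(z)\equiv\sqrt{2/R}\cos(\pi(z-s)/R)\one_{|z-s|<R/2}$ and $\mathcal Q(\psi)\equiv\int(a\psi^2-\psi'^2)$. For $\psi\in H^1_0(J)$ we have $\int\mathcal Q(\chi_s\psi)ds=\mathcal Q(\psi)-\pi^2R^{-2}\|\psi\|_2^2$ and $\int\|\chi_s\psi\|_2^2ds=\|\psi\|_2^2$.

(ii) The function $\phi'/\phi$ satisfies
\begin{equation}\label{ric}
(\phi'/\phi)'=\la-a-(\phi'/\phi)^2.
\end{equation}
So it lies between $-\sqrt\la-(x'-z)^{-1}$ and $\sqrt\la+(z-x)^{-1}$. The last claim follows from $|\phi'(x+1)|\le M\phi(x+1)$ and Gronwall's inequality.

(iii) The Dirichlet semigroup $S_t$ of $\calL$ on $J$ has $L^2$ norm $e^{E(J)t}$, and its kernel is at most $e^{a_+t}$ times the heat kernel. To estimate $(S_t1)(z)$ for $t\ge1$, split $1$ into its parts inside and outside of $[z-2\sqrt{a_+}\,t,z+2\sqrt{a_+}\,t]$. The outer part contributes at most $1$. The inner one contributes at most $Ct^{1/2}e^{(\la-\delta)t}$ because $S_1:L^2\to L^\infty$ is bounded. Hence
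\[
\Theta\equiv1+(1+a_+)\int_0^\infty e^{-\la t}S_t1\,dt
\]
satisfies $1\le\Theta\le C$ and $1\le(\la-\calL)\Theta\le C$. Then $\Theta''$ and $\Theta'$ are bounded too, so any small $\gamma$ works. The maximum principle on $(z,y)$ now gives the first bound in \eqref{decay}. The second follows from it and \eqref{ode}, with $z'=y-s_0$.
\end{proof}

We will use two more well-known facts. The first is a form of the maximum principle.
\smallskip

(MP) {\it Let $w$ be continuous on a closed space-time rectangle, with $w_t\le w_{xx}+Cw$ at interior points where $w>0$. Then each point of $\{w>0\}$ is connected to the parabolic boundary by a path in $\{w>0\}$.}
\smallskip

Indeed, otherwise the restriction of $w$ to the corresponding component of $\{w>0\}$, extended by zero, would be a non-zero non-negative sub-solution vanishing on the parabolic boundary.

The second is the hair-trigger effect, which follows from \cite{AW} by comparison with $u_t=u_{xx}+a_-g(u)$. It applies to super-solutions $0\le u\le1$ of \eqref{eq} with a given Lipschitz bound in $x$.
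\smallskip

(HT) {\it For any $\eps,b>0$ there is $t_{\eps,b}$ such that $u(t,x)\ge\eps$ implies $u\ge1-\eps$ on $[t+t_{\eps,b},\infty)\times[x-b,x+b]$.}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
{\it Step 1: The setup.} Fix $0<\delta<\min\{a_-,\kappa/4\}$ and $R\ge2$ with $\pi^2R^{-2}\le\delta$. The function $m(y)\equiv E(y-R,y)$ is continuous and takes values in $(0,a_+)$. By \eqref{kappa} there is $\ell_0\ge R$ such that
\begin{equation}\label{hyp}
\Lambda(z,y)\ge m(y)+4\delta\qquad\text{whenever }y-z\ge\ell_0.
\end{equation}

Take any $x_0\in\R$. Let $u$ solve \eqref{eq} on $(0,\infty)\times(x_0-1,\infty)$ with $u(0,x)=(x_0-x)_+$ and $u(t,x_0-1)=1$, and let $u\equiv1$ for $x\le x_0-1$. The initial datum is convex, so $u$ is non-decreasing in $t$. Also, $u(t,\infty)=0$, and $u>0$ for $t>0$. We will bound the speed of the level sets of $u$. All constants may now depend on $\delta,R,\ell_0$, but not on $x_0$.

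Fix an integer $N>a_+/\delta$. For $k=0,\dots,N$ let
\[
A_k\equiv(-\infty,x_0]\cup\{y\,|\,m(y)\ge k\delta\},\qquad\nu_k\equiv(k+3)\delta.
\]
These sets are closed and decrease from $A_0=\R$ to $A_N=(-\infty,x_0]$. We will choose numbers $\eta_{N-1},\dots,\eta_0\in(0,1)$, in this order. For $k<N$ and $t>0$, call $(t,y)$ {\it $k$-leading} if $y\in A_k$ and
\[
u(t,y')\le\eta_ku(t,y)\qquad\text{for all }y'\in A_{k+1}\cap[y,\infty).
\]
Call it $N$-leading if $y\in A_N$. Applying this definition repeatedly, we see that for any $t>0$ and $y\in A_k$ there are $j\ge k$ and $y'\ge y$ such that
\begin{equation}\label{lead}
(t,y')\text{ is $j$-leading}\qquad\text{and}\qquad u(t,y')\ge\eta_k\cdots\eta_{N-1}\,u(t,y).
\end{equation}

Let $\gamma$ be from Lemma \ref{L.lin}(iii), and let $C_*\equiv C_{1/2}$ be from Lemma \ref{L.sub}, with $c_0$ the constant $c$ in \eqref{decay}. We claim that there are $\eta_k$ and $\theta_k\in(0,1]$ such that for each $k$-leading $(t,y)$ and all $s,d\ge0$,
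\begin{equation}\label{claim}
\max_{[y-d,y]}u(t+s,\cdot)\ge\theta_k\min\big\{e^{\nu_ks+\gamma d}u(t,y),\,e^{-C_*d}\big\}.
\end{equation}

Consider first $k=N$. If $d\ge1$, then the left-hand side is $1$. If $s\ge1$, then it is at least $c$, by comparison with the heat equation. If $s,d\le1$, we use $u_t\ge0$.

Now let $k<N$, assume that the claim holds for all larger indices, and let $(t,y)$ be $k$-leading. Write $\la\equiv\nu_k$ and $\alpha\equiv u(t,y)$. Since $\eta_k<1$, we have $y\notin A_{k+1}$. Let $(x_1,x_2)$ be the component of $\R\setminus A_{k+1}$ containing $y$, so that $x_0\le x_1<y<x_2\le\infty$. As $m\le(k+1)\delta$ on its closure, Lemma \ref{L.lin}(i) gives
\begin{equation}\label{gap}
E(J)\le\la-\delta\qquad\text{for all bounded intervals }J\subseteq(x_1-R,x_2).
\end{equation}

{\it Step 2: The value $u(t,y)$ comes from the left.} Let $C_1\equiv C+(2\gamma)^{-1}$, with $C$ from Lemma \ref{L.lin}(iii). If $x_2=\infty$, we replace it by a number $x_2>y$ such that $u(t,x_2)\le\alpha e^{-\la t}/(2C_1)$. Take $\Theta$ from Lemma \ref{L.lin}(iii) on $(x_1-R,x_2)$, and let
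\[
\Phi(z)\equiv D_\la(z,y)\one_{z<y}+\Theta(z)\Big(1+\frac{e^{-\gamma|z-y|}}{2\gamma\Theta(y)}\Big),\qquad\bar V(t',z)\equiv\frac\alpha{2C_1}e^{\la(t'-t)}\Phi(z).
\]
The jumps of the derivatives of the two terms at $y$ cancel. So $\Phi\in W^{2,\infty}$ and $\calL\Phi\le\la\Phi$. Moreover, $\Phi\ge1$, $\Phi(y)\le C_1$, and $\Phi(z)\ge ce^{\gamma(y-z)}$ for $z\le y$.

Since $u(t,y)>\bar V(t,y)$, (MP) gives a path
\[
\Gamma\subseteq\{u>\bar V\}\cap\big([0,t]\times[x_1,x_2]\big)
\]
from $(t,y)$ to the parabolic boundary. It cannot end at time $0$, where $u=0$, nor at $x_2$ if that point was redefined. So it ends at some $(t_1,x_i)$ with $t_1>0$ and $x_i\in A_{k+1}$.

By \eqref{lead}, there are $j>k$ and a $j$-leading point $(t_1,y')$ with $y'\ge x_i$ and $u(t_1,y')\ge c\alpha e^{\la(t_1-t)}$. Then \eqref{claim} for $j$, with $d=0$ and $s=t-t_1$, gives $u(t,y')\ge c'\alpha$. Here $c'\in(0,1]$ depends on $\eta_{j'},\theta_{j'}$ only for $j'>k$, so we may set $\eta_k\equiv c'/2$. Since $y'\in A_{k+1}$ and $(t,y)$ is $k$-leading, we must have $y'<y$. Therefore $y'=x_i=x_1$.

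Thus $\Gamma$ ends at the $j$-leading point $(t_1,x_1)$, and \eqref{claim} for $j$ yields
\begin{equation}\label{left}
\max_{[x_1-d,x_1]}u(t',\cdot)\ge\theta_j\min\big\{e^{\gamma d}\bar V(t',x_1),\,e^{-C_*d}\big\}\qquad\text{for }t'\ge t_1,\ d\ge0.
\end{equation}
As $\Phi(x_1)\ge ce^{\gamma(y-x_1)}$, this proves \eqref{claim} for $k$ when $d\ge y-x_1$.

{\it Step 3: The lower bound between $x_1$ and $y$.} We have $m(y)\ge k\delta$, so \eqref{hyp} gives $\Lambda(z,y)\ge\la+\delta$ for $y-z\ge\ell_0$. This, \eqref{gap}, and \eqref{decay} show that Lemma \ref{L.sub} applies on $(x_1-R,y)$. Take $V,W$ from it, and any $\tau$ such that
\begin{equation}\label{shift}
e^{-\la\tau}\le\alpha e^{-\la t}/(2C_1).
\end{equation}
Then $\tilde W(t',z)\equiv\theta_jW(t'-\tau,z)\le\theta_j\min\{\bar V(t',z),1\}$. Hence $\tilde W\le u$ holds on $\Gamma$, on $[t_1,\infty)\times\{x_1\}$ by \eqref{left}, and for $z\ge y$.

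It follows that $\tilde W\le u$ on $[t,\infty)\times[x_1,y]$. Indeed, assume this fails at $(t+s,z)$, so that $x_1<z<y$. By (MP), a path in $\{\tilde W>u\}\cap([0,t+s]\times[x_1,y])$ connects this point either to time $0$ or to $[0,t_1)\times\{x_1\}$. The curve $\Gamma\cup([t,t+s]\times\{y\})$ connects $(t+s,y)$ to $(t_1,x_1)$. Both curves lie in the rectangle $[0,t+s]\times[x_1,x_2]$, and their endpoints alternate along its boundary. So they intersect, which is impossible because $\tilde W\le u$ on the second one.

Given $s\ge0$ and $1\le d\le y-x_1$, take the smallest $\tau$ which satisfies both \eqref{shift} and $V(t+s-\tau,y-d)\le e^{-C_*d}$. Then \eqref{close} gives
\begin{equation}\label{mid}
u(t+s,y-d)\ge\frac{\theta_j}2\min\Big\{\frac\alpha{2C_1}e^{\la s}D_\la(y-d,y),\,e^{-C_*d}\Big\},
\end{equation}
and \eqref{claim} for these $d$ follows from \eqref{decay}.

It remains to treat $d<1$, and it suffices to take $d=0$. For $s\le2$ we use $u_t\ge0$. For $s\ge2$, let $z\equiv\max\{x_1,y-1\}\ge x_0$. Either \eqref{left} or \eqref{mid} gives $u(t+s-1,z)\ge c\min\{\alpha e^{\la s},1\}$, and the parabolic Harnack inequality gives $u(t+s,y)\ge cu(t+s-1,z)$. This completes the induction.

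{\it Step 4: Bounded width.} From \eqref{lead} with $k=0$ and \eqref{claim} with $s=0$ we obtain
\[
\max_{z\ge y-d}u(t,z)\ge c\min\{e^{\gamma d}u(t,y),e^{-C_*d}\}\qquad\text{for all }t>0,\ y\in\R,\ d\ge0.
\]
Fix $d$ with $ce^{\gamma d}\ge2$, and then $\eps_0\in(0,\frac14)$ with $2\eps_0\le ce^{-C_*d}$. The function $Y(t)\equiv\max\{x\,|\,u(t,x)\ge\eps_0\}$ is non-decreasing, and for each $t>0$ there is $z\ge Y(t)-d$ with $u(t,z)\ge2\eps_0$.

Parabolic regularity gives $u_t\le C$ on $[1,\infty)\times[x_0,\infty)$. So there is $\tau_0\in(0,1]$ such that $Y(t-\tau_0)\ge Y(t)-d$ when $t\ge2$ and $Y(t)\ge x_0+d$. Since also $x_0-1\le Y(0)\le Y(2)\le x_0+C$, we conclude that
\begin{equation}\label{speed}
Y(t)-Y(t')\le C(1+t-t')\qquad\text{for }t\ge t'\ge0.
\end{equation}

Let $t\ge1$. If $u(t,x)\ge\eps$, then (HT) and \eqref{speed} give $x\le Y(t)+L'_\eps$, for some $L'_\eps$ independent of $x_0$. If $Y(1)\le x\le Y(t)-L'_\eps$, then \eqref{speed} yields $t'\in[1,t]$ with $|Y(t')-x|\le C$ and $t-t'\ge cL'_\eps-C$. After increasing $L'_\eps$, (HT) then gives $u(t,x)\ge1-\eps$.

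Finally, let $u_n,Y_n$ correspond to $x_0=-n$, and choose $t_n$ so that $u_n(t_n,0)=\eps_0$. Then $t_n\to\infty$, $Y_n(1)\to-\infty$, and $|Y_n(t_n+t)|\le C(1+|t|)$ for large $n$. A subsequence of $u_n(t_n+\cdot,\cdot)$ converges locally uniformly to an entire solution, which is a transition front by the last paragraph. It is non-decreasing in $t$, and not stationary by (HT). The strong maximum principle gives $u_t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Assume that $u$ is a transition front. We will find $\eps>0$ such that $L_\eps\ge d$ for every $d\ge2$, contradicting \eqref{width}. All spectral parameters will lie in $[a_-,a_++2]$, and $M$ is the corresponding constant from Lemma \ref{L.lin}(ii).

Fix $d\ge2$, let $K_d\equiv2de^{2Md}$, and fix $0<\delta<(8K_d^2)^{-1}$. Since $\kappa=0$, there is $R>d$ with $\pi^2R^{-2}\le\delta$, and there are intervals $(x,y)$ with arbitrarily large $\ell\equiv y-x>R+2$, such that
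\[
\Lambda(x,y)\le\nu\equiv E(y-R,y)+\delta.
\]
Let $\la\equiv\nu+\delta$ and $\phi\equiv D_\la(\cdot,y)$. Then $E(x,y)<\nu$, and Lemma \ref{L.conc} gives
\begin{equation}\label{super}
T_\nu(x,y)-T_\la(x,y)\ge c\delta^2\ell.
\end{equation}

{\it Step 1: A long stretch on which $\phi$ does not decay.} Let $\bar\phi(\xi)\equiv\max_{[\xi,y]}\phi$. We claim that $\bar\phi(z+d)>\frac12\bar\phi(z)$ for some $z\in[y-R,y-d]$.

Otherwise, for each $\xi\in[y-R,y)$, the maximum defining $\bar\phi(\xi)$ is attained in $[\xi,\xi+d]$. So $\bar\phi(\xi)\le e^{Md}\phi(\xi)$, and
\[
F(\xi)\equiv\int_\xi^y\phi^2\le2d\,\bar\phi(\xi)^2\le K_d\,\phi(\xi)^2.
\]
Write the principal Dirichlet eigenfunction on $(y-R,y)$ as $\phi\chi$. Integration by parts on this interval gives $\|\phi\chi'\|_2^2=2\delta\|\phi\chi\|_2^2$ as well as
\[
\|\phi\chi\|_2^2=2\int F\chi\chi'\le2K_d\|\phi\chi\|_2\|\phi\chi'\|_2.
\]
Thus $8K_d^2\delta\ge1$, contrary to the choice of $\delta$.

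Fix such $z$, and $z'\in[z+d,y)$ with $\phi(z')>\frac12\bar\phi(z)$. By (HT) we have $u(t,z)\to1$ as $t\to\infty$, and also $u(t,z)\to0$ as $t\to-\infty$ because $u\not\equiv1$. After a time shift we may assume $u(0,z)=\frac12$. The function $V(t,\xi)\equiv e^{\la t}\phi(\xi)/(4\bar\phi(z))$ satisfies
\begin{equation}\label{V}
V\le\tfrac14\ \text{ on }(-\infty,0]\times[z,y),\qquad V(0,z')\ge\tfrac18.
\end{equation}

{\it Step 2: A diffusion.} Redefine $\phi$ (and with it $\bar\phi$ and $V$) on $(-\infty,x+1)$ so that $\phi\in C^1$ and $\phi'/\phi$ is constant there. Let $X_s$ be the diffusion on $(-\infty,y)$ with generator $\partial_{\xi\xi}+2(\phi'/\phi)\partial_\xi$ and $X_0=z'$. It exists for all $s\ge0$, since $\int^y\phi^{-2}=\infty$ and the drift is bounded on $(-\infty,y-1]$. Let
\begin{equation}\label{Z}
b(\xi)\equiv\ln\frac{\bar\phi(\min\{\xi,z\})}{4\bar\phi(z)},\qquad Z_s\equiv b(X_s)-\la s,\qquad\tau\equiv\inf\{s\ge0\,|\,Z_s\ge0\}.
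\end{equation}
Then $b$ is $M$-Lipschitz and $V(-s,X_s)\le e^{Z_s}$. Let $\zeta$ be the hitting time of $x+1$, and define $t_*$ by $V(-t_*,x+1)=1$.

Let $\psi\equiv D_\nu(\cdot,y)$. On $[x+1,y)$, the ratio $\psi/\phi$ is at most $1$ and bounded away from $0$, and $e^{\delta s}(\psi/\phi)(X_s)$ is a local martingale up to time $\zeta$. Hence $\EE e^{\delta\zeta}\le\phi(x+1)/\psi(x+1)$, and
\[
\PP(\zeta>t_*)\le(4\bar\phi(z))^{\delta/\la}\,\frac{\phi(x+1)^{\nu/\la}}{\psi(x+1)}\le C_{\delta,R}\,\frac{\phi_0^{\nu/\la}}{\psi(x)}=C_{\delta,R}\,e^{\nu[T_\la(x,y)-T_\nu(x,y)]},
\]
where $\phi_0\equiv D_\la(x,y)$. Here we used \eqref{ode}, \eqref{decay} for $\phi$, and Lemma \ref{L.lin}(ii) for $\psi$. By \eqref{super}, we can choose $(x,y)$ so long that $\PP(\zeta\le t_*)\ge\frac12$. On this event $Z_\zeta\ge0$, and so $\tau\le\zeta\le t_*$.

{\it Step 3: On the event $\{\zeta\le t_*\}$ there is $s\le\tau$ with $u(-s,X_s)\ge V(-s,X_s)$.} By \eqref{V} and \eqref{Z}, there is $\xi\in[X_\tau,z)$ with $V(-\tau,\xi)=1$. The first visit of $X$ to $\xi$ occurs at a time $s\le\tau$, and then $e^{Z_s}\ge V(-s,\xi)\ge1$. So $s=\tau$. That is, $V(-\tau,X_\tau)=1$ and $X_s>X_\tau\ge x+1$ for $s<\tau$.

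The region $\{(-s,\xi)\,|\,0\le s<\tau,\ X_\tau<\xi<X_s\}$ contains $(0,z)$, and $V_t=\calL V$ in it. On its left boundary $V\ge1\ge u$. If $u<V$ held on its whole right boundary, the maximum principle would give $\frac12=u(0,z)\le V(0,z)\le\frac14$. This proves the claim.

{\it Step 4: Conclusion.} Let $w\equiv u/V$ and $\theta\in(0,\frac14)$, and assume that $w(0,z')<\theta$. Let $\sigma$ be the minimum of $\tau$, $\zeta$, $t_*$, and the first time when $w(-s,X_s)=\theta$. By Step 3, $w(-\sigma,X_\sigma)=\theta$ with probability at least $\frac12$. For $\xi\in[x+1,y)$ we have
\[
w_t=w_{\xi\xi}+2\frac{\phi'}\phi w_\xi-\Big(a-\frac{f(\xi,u)}u\Big)w.
\]
Before time $\sigma$ we have $w\le\theta$ and $u\le\theta e^{Z_s}$ along $(-s,X_s)$. So It\^o's formula and \eqref{om} give
\[
w(0,z')\ge\theta\Big[\frac12-\EE\int_0^\tau\omega(\theta e^{Z_s})\,ds\Big].
\]
Fix $p\in(2,r)$. Splitting the values of $-Z_s$ dyadically, we obtain from \eqref{logr} and Lemma \ref{L.occ} in the Appendix that
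\[
\EE\int_0^\tau\omega(\theta e^{Z_s})\,ds\le C|\ln\theta|^{-r}+C\sum_{j\ge0}2^{jp}\big(2^j+|\ln\theta|\big)^{-r},
\]
with $C$ independent of $d,\delta,R,x,y$. We can therefore fix $\theta$, independent of $d$, for which this is at most $\frac14$.

Thus $w(0,z')\ge\theta/4$ in all cases, and \eqref{V} gives $u(0,z')\ge\eps\equiv\theta/32$. As $u(0,\infty)=0$, the function $u(0,\cdot)$ equals $\eps$ somewhere in $[z+d,\infty)$. Since $u(0,z)=\frac12$, we get $L_\eps\ge d$.
\end{proof}

\section{The Proofs of Theorems \ref{T2} and \ref{T3}}\label{S3}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $\langle a\rangle$ be the mean of $a$ over $(x,y)$. Since $E(y-R,y)\le\la_0$, it suffices to show that for each $\eps>0$,
\begin{equation}\label{mean}
\Lambda(x,y)\ge2\langle a\rangle-2\eps\qquad\text{whenever $\ell\equiv y-x$ is large enough.}
\end{equation}
The computation is in the spirit of the Deift-Simon inequalities \cite{DS}. Let $\la\equiv2\langle a\rangle-\eps$. We may assume that $\la\ge E(x,y)+\eps$, because otherwise \eqref{mean} follows from $\Lambda>E$. Then $\beta\equiv\sqrt{(\la-\eps)/2}$ is bounded away from $0$, and $\beta^2=\la-\langle a\rangle$.

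Let $\phi\equiv D_\la(\cdot,y)$, and let $\psi$ solve $\calL\psi=\la\psi$ with $\psi(x)=0$ and $\psi'(x)=1$. Their Wronskian is $D\equiv\phi(x)=\psi(y)$. The diagonal of the Dirichlet Green's function is $G=(\psi'/\psi-\phi'/\phi)^{-1}>0$, and \eqref{trace} gives $\partial_\la\ln D=\int_x^yG$.

Let $I\equiv(x+1,y-1)$. By Lemma \ref{L.lin} and its reflection, both $-\int_I\phi'/\phi$ and $\int_I\psi'/\psi$ equal $\ln D+O(1)$. By \eqref{ric}, $\int_I(\phi'/\phi)^2=\beta^2\ell+O(1)$. Two applications of the Cauchy-Schwarz inequality now yield
\[
\ln D\le\beta\ell+O(1),\qquad\int_IG\ge\frac{(\ell-2)^2}{\int_IG^{-1}}\ge\frac\ell{2\beta}-O(1).
\]
So $\la^2\dot T_\la=\la\,\partial_\la\ln D-\ln D\ge\eps\ell/(2\beta)-O(1)$. This is positive for large $\ell$, and then $\Lambda(x,y)>\la$.

(ii) Let $a_l\equiv a(-\infty)$ and $a_r\equiv a(\infty)$, so that $\underline a=\min\{a_l,a_r\}$. Assume first that $\la_0<2a_l$. If $a_r\ge a_l$, we apply (i). Otherwise, given $R$, pick $y_0$ such that $a\le\frac32a_r$ on $[y_0-R,\infty)$. By \eqref{mean}, as $\ell\to\infty$, the bracket in \eqref{kappa} is at least $\frac12a_r-o(1)$ uniformly in $y\ge y_0$, and at least $2a_l-\la_0-o(1)$ uniformly in $y\le y_0$. So $\kappa>0$.

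Now let $\la_0\ge2a_l$ and $\eps>0$. Pick $R,y$ with $E(y-R,y)\ge\la_0-\eps$. For $\la>\la_0$, the logarithmic derivative of $D_\la(\cdot,y)$ is bounded near $-\infty$ and solves \eqref{ric}. So it converges there to $\pm\sqrt{\la-a_l}$, and the sign is negative by \eqref{decay}. Thus $\ell^{-1}T_\la(y-\ell,y)\to\la^{-1}\sqrt{\la-a_l}$, which is strictly decreasing for $\la>2a_l$. Hence $\Lambda(y-\ell,y)\le\la_0+\eps$ for large $\ell$, and $\kappa\le2\eps$.

(iii) If \eqref{NRcond} holds, then the reaction $a(x)u(1-u)$ has a front by \cite{NR}. So $\kappa>0$ by Theorem \ref{T1}(ii).

Conversely, let $\kappa>0$. Choosing $R,y$ with $E(y-R,y)$ close to $\la_0$, we find $\nu'>\la_0$ such that $\Lambda(y-\ell,y)\ge\nu'$ for all large $\ell$. By \eqref{comp} below, $\ell^{-1}T_\la(y-\ell,y)\to\rho(\la)/\la$ for each $\la>\la_0$. Lemma \ref{L.conc} now gives $\rho(\nu')/\nu'\ge\rho(\nu)/\nu+c(\nu'-\nu)^2$ for $\nu\in(\la_0,\nu')$. Taking $\nu\downarrow\la_0$ yields \eqref{NRcond}.
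\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\la>\la_0$, the proof of \cite[Theorem 1.1]{Z} provides positive solutions $\phi_\la,\psi_\la$ of $\calL\phi=\la\phi$ on $\R$ which belong to $H^2(\R^+)$ and $H^2(\R^-)$, respectively. The following bounds are uniform for $\la$ in compact subsets of $(\la_0,\infty)$.

The logarithmic derivatives of $\phi_\la,\psi_\la$ are bounded, by the Harnack inequality. As in \cite{Z}, we test \eqref{la0} with $\phi_\la\one_{[z,\infty)}$, extended linearly to $0$ on $[z-1,z]$. This gives $\int_z^\infty\phi_\la^2\le C\phi_\la(z)^2$. Together with the reflected bound, it implies
\begin{equation}\label{exp}
\frac{\phi_\la(y)}{\phi_\la(z)}+\frac{\psi_\la(z)}{\psi_\la(y)}\le Ce^{-\gamma(y-z)}\qquad\text{for }z\le y,
\end{equation}
with some $\gamma>0$. Also, $E(z,y)\le\la_0$, and for some $k=k(\la,y)\in(0,C]$ we have
\begin{equation}\label{rep}
kD_\la(z,y)=\frac{\phi_\la(z)}{\phi_\la(y)}-\frac{\psi_\la(z)}{\psi_\la(y)}.
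\end{equation}
Taking $y-z$ equal to a large constant, we see from \eqref{exp} and \eqref{ode} that $k\ge c$. Hence
\begin{equation}\label{comp}
c\,\frac{\phi_\la(z)}{\phi_\la(y)}\le D_\la(z,y)\le C\,\frac{\phi_\la(z)}{\phi_\la(y)}\qquad\text{for }y-z\ge1,
\end{equation}
where for bounded $y-z$ we use \eqref{ode} and the Harnack inequality.

(i) The function $\min\{v_\mu,1\}$ is a super-solution. So the solutions of \eqref{eqB} which equal it at time $-n$ decrease, as $n\to\infty$, to the largest entire solution $u_\mu$ below it. Since $v_\mu$ increases in $t$, maximality gives $(u_\mu)_t\ge0$.

Let $\eps>0$, and fix $d\ge1$ such that the right-hand side of \eqref{exp} is at most $\sqrt\eps$ when $y-z=d$. Take any $(t_0,z_0)$, and let $y\equiv z_0+d$ and $\alpha\equiv v_\mu(t_0,z_0)$. We can write $v_\mu=\int\tilde v_\la\,d\tilde\mu(\la)$, with $\tilde v_\la\equiv\alpha v_\la/v_\la(t_0,z_0)$ and $\tilde\mu$ a probability measure. By \eqref{rep}, some time shift $V_\la$ of $e^{\la t}D_\la(z,y)\one_{z<y}$ satisfies $V_\la\le\tilde v_\la$ and $V_\la(t_0,z_0)\ge(1-\eps)\alpha$.

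By \eqref{exp}, \eqref{comp}, Lemma \ref{L.conc}, and the definition of $\la_*$, Lemma \ref{L.sub} applies with $x=-\infty$, uniformly for $\la$ in the support of $\mu$. Let $W_\la\le V_\la$ be the correspondingly shifted sub-solutions. They satisfy the inequality in \eqref{sub} weakly on $\R^2$. Since $u\omega(u)$ is convex, Jensen's inequality shows that so does
\[
W\equiv\int W_\la\,d\tilde\mu(\la)\le\min\{v_\mu,1\}.
\]
Therefore $u_\mu\ge W$, and \eqref{close} gives $u_\mu(t_0,z_0)\ge(1-\eps)^2\alpha$ when $\alpha\le e^{-C_\eps d}$.

Let $h(v)\equiv\inf\{u_\mu(t,x)\,|\,v_\mu(t,x)\ge v\}$. The last estimate and $(u_\mu)_t\ge0$ show that $h(0)=0$ and $h'(0)=1$. In particular, $h(1)>0$. Now let $v_\mu(t_n,x_n)\to\infty$. Since $\ln v_\mu$ is Lipschitz, any local limit of $u_\mu(t_n+\cdot,x_n+\cdot)$ is an entire solution of a limiting equation with values in $[h(1),1]$. It equals $1$, by comparison with the ODE $u'=a_-g(u)$. So $h(\infty)=1$. Finally, \eqref{two} and \eqref{exp} show that $u_\mu$ is a transition front, and the strong maximum principle gives $(u_\mu)_t>0$.

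(ii) Assume that $u$ is such a solution, and pick $\nu\in(\la_*,\la)$. There are arbitrarily long intervals $(x,y)$ with $\dot T_\nu(x,y)<0$, and for them $T_\nu-T_\la\ge c(y-x)$ by Lemma \ref{L.conc}. Shift time so that $v_\la(0,x)=1$. We claim that
\[
u(t,\xi)\le Ce^{\nu t}\phi_\nu(\xi)/\phi_\nu(x)\qquad\text{for }t\in\R,\ \xi\ge x.
\]
For $t\le0$ this follows from $u\le v_\la$, \eqref{comp}, and $D_\nu\le D_\la$. For $t\ge0$ it then follows from the comparison principle and $u(t,x)\le1$.

At the point $(T_\la(x,y),y)$ we have $v_\la\ge c$ by \eqref{comp}. So $0<h(c)\le Ce^{\nu(T_\la-T_\nu)}$, which is false for large $y-x$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}
\setcounter{equation}{0}

\begin{lemma}\label{L.occ}
Let $Z$ and $\tau$ be as in \eqref{Z}. For each $p>2$ there is $C$, depending only on $p$ and $a_\pm$, such that
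\[
\EE\int_0^\tau\one_{Z_s\ge-k}\,ds\le Ck^p\qquad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
All constants here depend only on $p$ and $a_\pm$. The redefined $\phi$ solves $\phi''+\tilde a\phi=\la\phi$ on $(-\infty,y)$, with $|\tilde a|\le C$. The transition density of $X$ is $e^{-\la s}\phi(\xi')/\phi(\xi)$ times the Dirichlet heat kernel of $\partial_{\xi\xi}+\tilde a$. It therefore lies within a factor $e^{Cs}$ of
\begin{equation}\label{ker}
\frac{\phi(\xi')}{\phi(\xi)}\,\frac{e^{-(\xi-\xi')^2/4s}}{\sqrt{4\pi s}}\Big(1-e^{-(y-\xi)(y-\xi')/s}\Big).
\end{equation}
By \eqref{ode} and Lemma \ref{L.lin}(ii), the first factor is at most $Ce^{M|\xi-\xi'|}/\min\{1,y-\xi\}$. For $s=1$, the last one is at most $\min\{1,y-\xi\}(1+|\xi-\xi'|)$. So $\EE e^{M|X_1-X_0|}\le C$ for every starting point. With $\mathcal F_s$ the natural filtration, we get
\begin{equation}\label{mom}
\EE(e^{Z_{s+S}}\,|\,\mathcal F_s)\le e^{Z_s+CS}\qquad\text{for }S\in\mathbb N.
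\end{equation}

Let $P$ be the time-one transition operator, acting on bounded functions. From \eqref{ker} we have $P^2\ge cP$ for some $c\in(0,1)$. We now use the argument behind the zero-two law \cite{Fog}. Since $P^3\ge cP^2\ge c^2P$, we can write
\[
P^3=c^2\,\tfrac12(I+P)P+(1-c^2)P',
\]
where $P'$ is a Markov operator commuting with $P$. Unimodality of the binomial coefficients gives $\|(I-P)2^{-j}(I+P)^j\|\le C(j+1)^{-1/2}$. Expanding powers of $P^3$ by the binomial formula, we obtain $\|(I-P)P^m\|\le Cm^{-1/2}$. Hence $\|(I-P^h)^nP^{nm}\|\le(Chm^{-1/2})^n$ for all $h,m,n\in\mathbb N$. With $S\equiv n(m+h)$, this shows that for any Borel set $A$,
\begin{equation}\label{diff}
P^S\one_A\le\sum_{j=1}^n\binom njP^{S-jh}\one_A+(Chm^{-1/2})^n.
\end{equation}

Fix $n$ with $n(\frac p2-1)>p^2$. Given $k\ge1$, let $h\equiv\lceil k/\la\rceil$ and $m\equiv\lceil k^p\rceil$. Then $S\le Ck^p$, and the last term in \eqref{diff} is at most $\eps_k\equiv Ck^{n(1-p/2)}$.

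For $s\ge0$ let $A\equiv\{\xi\,|\,b(\xi)-\la(s+S)\ge-k\}$. If $X_{s+S-jh}\in A$ for some $j\ge1$, then $Z_{s+S-jh}\ge-k+\la h\ge0$, and so $\tau\le s+S$. Thus \eqref{diff} gives
\begin{equation}\label{b1}
\PP(Z_{s+S}\ge-k\,|\,\mathcal F_s)\le2^n\,\PP(\tau\le s+S\,|\,\mathcal F_s)+\eps_k.
\end{equation}
On the other hand, with $k'\equiv2(k+CS)\le Ck^p$, \eqref{mom} gives
\begin{equation}\label{b2}
\PP(Z_{s+S}\ge-k\,|\,\mathcal F_s)\le e^{Z_s/2}\qquad\text{when }Z_s<-k'.
\end{equation}

Fix $t<\infty$, and let
\[
\calN(k)\equiv\int_0^t\PP(s<\tau,\ Z_s\ge-k)\,ds,\qquad\calN_*\equiv\sup_{k\ge1}k^{-p}\calN(k)\le t.
\]
We have $\calN(k)\le S+\int_0^t\PP(s<\tau,\ Z_{s+S}\ge-k)\,ds$. Use \eqref{b1} when $Z_s\ge-k'$ and \eqref{b2} otherwise. Since $\int_0^\infty\PP(s<\tau\le s+S)\,ds\le S$, we obtain
\[
\calN(k)\le(1+2^n)S+\eps_k\calN(k')+\sum_{j\ge\lfloor k'\rfloor}e^{-j/2}\calN(j+1).
\]
Therefore
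\[
\calN(k)\le Ck^p+\calN_*\Big[C\eps_kk^{p^2}+\sum_{j\ge k}e^{-j/2}(j+1)^p\Big].
\]
By the choice of $n$, there is $k_0\ge1$ such that the bracket is at most $\frac12$ for $k\ge k_0$. As $\calN$ is non-decreasing, $\calN(k)\le C\max\{k,k_0\}^p+\frac12\calN_*$ for all $k\ge1$. So $\calN_*\le2Ck_0^p$, and we let $t\to\infty$.
\end{proof}

\end{document}
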